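\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\DeclareMathOperator{\cl}{cl}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\di}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sub}{\subseteq}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\lo}{^{\triangledown}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Canonical logics on sparse and narrow frames}
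\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine proved that a modal logic determined by an elementary class of frames is canonical. The converse is false in general, and we determine exactly how sparse the frames must be for it to hold. Given a class of graphs closed under subgraphs, every canonical logic is first-order definable on the frames built over that class if and only if the class has locally bounded expansion. The positive half covers trees and planar frames, needs only strong completeness, and has a counterpart for stable set lattices. Its proof maps countable parts of the MacNeille completion of an ultraproduct into the canonical extension. We also prove the converse of Fine's theorem for all transitive logics of finite width, and refute it for logics of finite achronal width, answering a question of Goldblatt and Hodkinson.
\end{abstract}

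\section{Introduction}

Fine \cite{fine75} showed that every modal logic determined by an elementary class of Kripke frames is canonical, and asked whether the converse holds. His theorem was extended to Boolean algebras with operators in \cite{gold89}, and to lattices with definable operators by Goldblatt \cite{gold20}, whose structures are based on polarities. These results give a first-order \emph{sufficient} condition for canonicity. Our subject is the extent to which the condition is necessary.

The converse has been proved for several special families, among them subframe logics \cite{fine85,wolt97}, cofinal subframe logics \cite{zakh96} and linear tense logics \cite{wolt96}. It was refuted in general by Goldblatt, Hodkinson and Venema \cite{ghv04}, using Erd\H os's graphs of large girth and large chromatic number. That leaves the question of which frames are able to support such a counterexample.

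We answer this for every restriction on frames that is given by forbidding finite subgraphs. Let $\G$ be a class of finite graphs closed under subgraphs, and call a frame a \emph{$\G$-frame} if all finite subgraphs of its underlying graph are in $\G$. Our main theorem states that
\begin{quote}\em
every canonical logic has an elementary class of $\G$-frames if, and only if, $\G$ has locally bounded expansion.
\end{quote}
Bounded expansion is the notion of sparsity introduced by Ne\v set\v ril and Ossona de Mendez \cite{sparsity}. It holds for forests, for planar graphs, for graphs of bounded degree or bounded tree-width, and for every class that excludes a minor. On all such frames, then, every canonical formula has a first-order correspondent. This remains true when canonicity is weakened to strong completeness, and so gives a general method for showing that a logic has neither property. The theorems of Goldblatt \cite{gold91} and Wang \cite{wang92} on the McKinsey axiom follow from it in a few lines.

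The method reverses the one used to prove Fine's theorem. There, a saturated frame is mapped onto an ultrafilter frame. In algebraic terms, a canonical extension is embedded into the MacNeille completion of an ultrapower \cite{ghv06}, and this is the key step of \cite{gold20}. We construct a map from an ultrafilter frame back to a sparse ultraproduct, and obtain an embedding in the opposite direction. The nearest precedent known to us is Moln\'ar's work \cite{moln24} relating ultrafilter extensions to ultrapowers for frames of bounded degree.

Transitive frames with long chains are not sparse, but they may be narrow. Fine \cite{fine74} proved that all transitive logics of finite width are Kripke complete. Goldblatt and Hodkinson \cite{gh24} introduced the wider family of logics of finite \emph{achronal} width, showed that for them canonicity in a countable language implies full canonicity, and asked whether every canonical logic in this family is elementarily determined \cite[Problem 8.2]{gh24}. We show that the answer is positive for finite width and negative for finite achronal width. The counterexample is finitely axiomatised, has achronal width one, and makes no use of chromatic numbers.

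Section 2 collects background on canonicity and ultraproducts. Section 3 constructs the embedding for sparse frames. Section 4 derives the main theorem, and Section 5 carries its positive half over to stable set lattices. The last two sections treat finite width and finite achronal width.

\section{Canonicity and ultraproducts}

We use \cite{brv} for modal logic and \cite{ck} for model theory. Languages have finitely many modalities, of any finite arities, and all logics are normal. A frame $F$ has an $(n+1)$-ary relation $R$ for each $n$-ary modality. Its \emph{complex algebra} $F^+$ is the powerset algebra of $F$ with the operators
\[
\di_R(a_1,\dots,a_n)=\{x: R(x,x_1,\dots,x_n)\text{ for some }x_1\in a_1,\dots,x_n\in a_n\}.
\]
The \emph{ultrafilter frame} $\A_+$ of a Boolean algebra with operators $\A$ has $R(u,v_1,\dots,v_n)$ iff $\di_R(a_1,\dots,a_n)\in u$ whenever all $a_i\in v_i$. It carries the Stone topology, with clopen sets $\wh a=\{u:a\in u\}$, and $(\A_+)^+$ is the canonical extension of $\A$.

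An \emph{$L$-frame} is a frame validating the logic $L$. We call $L$ \emph{elementarily determined} if it is the logic of an elementary class of frames, i.e.\ a class defined by a set of first-order sentences. It is \emph{canonical} if $\A_+$ validates $L$ whenever $\A$ does. It is \emph{strongly complete} if every $L$-consistent set of formulas, in any number of variables, holds at a point of a model on an $L$-frame. Each of these three properties implies the next, the first implication being Fine's theorem. To refute the first property we use the following result of Goldblatt, recorded in \cite[Proposition 2.17]{ghv04}.

\begin{theorem}\label{finite}
If $L$ is elementarily determined, then some elementary class of $L$-frames contains $\A_+$ for every algebra $\A$ validating $L$. In particular, every ultraproduct of finite $L$-frames is an $L$-frame.\qed
\end{theorem}

Suppose all modalities are unary, and let $\exists$ be a finite disjunction of strings of diamonds, with dual $\forall$. It is a \emph{master modality} for $L$ if $L$ contains the Sahlqvist formulas saying that the relation of $\exists$ is an equivalence relation including all the basic relations. If $\A$ validates such an $L$, each equivalence class in $\A_+$ is a generated subframe, isomorphic to the ultrafilter frame of a homomorphic image of $\A$ in which $\exists a=1$ for all $a\ne0$. So canonicity of $L$ need only be checked for algebras with this last property, which we call \emph{simple}.

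By the Keisler--Shelah theorem, an isomorphism-closed class of frames is elementary iff it is closed under ultraproducts and ultraroots. Ultraroots preserve modal validity, and an ultrapower of an ultraproduct is again an ultraproduct of the same frames. Hence, in proving that ultraproducts preserve validity, we may and will assume that the ultrafilter is countably incomplete.

Let $M=\prod_U F_i$ be such an ultraproduct. A set, relation or function on $M$ is \emph{internal} if it is the ultraproduct of sets, relations or functions on the factors. We regard $M$ as a many-sorted ultraproduct with sorts for these objects. Then \L o\'s's theorem applies to statements that quantify over them, and $M$ is $\aleph_1$-saturated \cite[6.1.1]{ck}. The internal subsets form a subalgebra $\A$ of $M^+$, isomorphic to $\prod_U(F_i^+)$. It contains all singletons, and $M^+$ is its MacNeille completion.

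\begin{lemma}\label{strong}
Let $L$ be strongly complete, let each $F_i$ be an $L$-frame, and let $w\in M$. Then there are an $L$-frame $N$, a homomorphism $\theta\colon\A\to N^+$ and a point $y_0\in\theta(\{w\})$.
\end{lemma}

\begin{proof}
Take a variable $p_a$ for each $a\in\A$, and interpret it in $M$ as $a$. Since $\A$ validates $L$, the set of formulas true at $w$ is $L$-consistent. So it holds at a point $y_0$ of a model on an $L$-frame $N$, which we may take to be generated by $y_0$. A formula true throughout $M$ is true at $w$ under any string of boxes, and hence is true throughout $N$. (For a polyadic modality, use the boxes dual to $\di_R(\top,\dots,p,\dots,\top)$.) This applies to the equivalences describing the operations of $\A$, so we can let $\theta(a)$ be the truth set of $p_a$ in $N$.
\end{proof}

Given any homomorphism $\theta\colon\A\to N^+$ and $y\in N$, we write $u_y$ for the ultrafilter $\{a:y\in\theta(a)\}$. The map $y\mapsto u_y$ from $N$ to $\A_+$ preserves all the relations.

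\section{Ultraproducts of sparse frames}\label{sparse}

The \emph{Gaifman graph} of a frame joins two distinct points when they occur together in a tuple of one of its relations. A class $\G$ of finite graphs is \emph{monotone} if it is closed under isomorphism and subgraphs. A \emph{$\G$-frame} is a frame, of any cardinality, all of whose finite Gaifman subgraphs belong to $\G$. The $\G$-frames form an elementary class.

An \emph{$\ell$-subdivision} of a graph $H$ is obtained by replacing the edges of $H$ by internally disjoint paths of length at most $\ell$. A class has \emph{bounded expansion} if, for each $\ell$, there is a bound on the average degree of the graphs $H$ having an $\ell$-subdivision that is a subgraph of a member of the class. A monotone class has \emph{locally bounded expansion} if, for each $r$, its members of radius at most $r$ form a class of bounded expansion.

Given a linear order on the vertices of a graph, let $W_r(x)$ be the set of all $z$ for which there is a walk of length at most $r$ from $x$ to $z$ whose least vertex is $z$. The next result combines Zhu's characterisation of bounded expansion \cite{zhu09,sparsity} with the uniform orderings of van den Heuvel and Kierstead \cite{hk21}.

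\begin{theorem}\label{order}
If $\G$ has bounded expansion, there is a function $c\colon\omega\to\omega$ such that every graph in $\G$ has a linear order with $|W_r(x)|\le c(r)$ for all $r$ and $x$.\qed
\end{theorem}

For the rest of this section, $\G$ is monotone and has bounded expansion, $M$ is an ultraproduct of $\G$-frames, and $\A$ is its algebra of internal sets. By compactness, Theorem \ref{order} also holds for the Gaifman graphs of infinite $\G$-frames. So $M$ has an internal linear order with $|W_r(x)|\le c(r)$ for all $r$ and $x$.

We begin by describing $M$ with unary functions, a device familiar from \cite{dkt13}. For a set $\cF$ of functions, write $\cl(x)=\{fx:f\in\cF\}$.

\begin{lemma}\label{functions}
There are a countable monoid $\cF$ of internal functions $M\to M$ and a countable Boolean algebra $\cP$ of internal sets with the following properties.
\begin{enumerate}[\rm(F1)]
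\item There is a finite subset of $\cF$ such that every tuple in a relation of $M$ has the form $(k_0y,\dots,k_ny)$, with $y\in M$ and all $k_i$ in that subset.
\item If $z,z'\in\cl(x)$, then $z\in\cl(z')$ or $z'\in\cl(z)$.
\item For $f,f',k_i\in\cF$, $a\in\cP$, $m<\omega$ and each relation $R$, the algebra $\cP$ contains $f^{-1}a$ and the sets
\[
\{x:fx=f'x\},\qquad \{y:R(k_0y,\dots,k_ny)\},\qquad \{x:|a\cap f^{-1}x|\ge m\}.
\]
In particular it contains the image $f[a]$.
\item If $f\in\cF$, $a\in\cP$ and $a\cap f^{-1}x$ is finite, then $a\cap f^{-1}x\sub\cl(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le c(r)$, let $f_{r,j}(x)$ be the $j$th member of $W_r(x)$, or $x$ if there is none. Let $\cF_0$ be the monoid these functions generate. Each entry of a related tuple lies in $W_1(y)$, where $y$ is the greatest entry, and this gives (F1). Concatenating walks shows that the closure of $x$ under $\cF_0$ is $\bigcup_rW_r(x)$. It also shows that if $z,z'\in W_r(x)$ and $z'$ precedes $z$, then $z'\in W_{2r}(z)$. So $\cF_0$ satisfies (F2).

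Given $\cF_n$, choose a countable algebra $\cP_n$ of internal sets that includes its predecessors and satisfies (F3) for $\cF_n$. For $f\in\cF_n$, $a\in\cP_n$ and $1\le i\le m$, consider the function sending $x$ to the $i$th member of $a\cap f^{-1}x$ if that set has exactly $m$ members, and to $x$ otherwise. Let $\cF_{n+1}$ be generated by $\cF_n$ and these new functions. The unions $\cF$ and $\cP$ of the two chains satisfy (F1), (F3) and (F4). It remains to show that (F2) passes from $\cF_n$ to $\cF_{n+1}$.

Write $\cl_n$ for closure under $\cF_n$, and $y\approx z$ if $\cl_{n+1}(y)=\cl_{n+1}(z)$. Fix $x$, and call $y$ \emph{controlled} if each member of $\cl_n(y)$ is $\approx$-equivalent to a member of $\cl_n(x)$. Then $x$ is controlled, and the controlled points are closed under $\cF_n$. Let $y$ be controlled, let $j$ be a new function, and let $z\in\cl_n(jy)$. Since $y\in\cl_n(jy)$, either $z\in\cl_n(y)$ or $y\in\cl_n(z)$, and in the second case $z\approx y$. So $jy$ is controlled. Thus every member of $\cl_{n+1}(x)$ is $\approx$-equivalent to a member of $\cl_n(x)$, and (F2) follows.
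\end{proof}

An internal function $f$ acts on $\A_+$ by $fu=\{a:f^{-1}a\in u\}$. This ultrafilter is generated by the images $f[a]$ with $a\in u$. We put $\cl(u)=\{fu:f\in\cF\}$, and say that a condition holds \emph{on $u$} if it holds throughout some member of $u$.

\begin{lemma}\label{honest}
Let $u\in\A_+$.
\begin{enumerate}[\rm(1)]
\item If $f$ is any internal function with $fu=u$, then $f=\id$ on $u$.
\item If $f,f'\in\cF$, there is $h\in\cF$ such that $f'=hf$ on $u$ or $f=hf'$ on $u$.
\item If $f,f'\in\cF$ and $fu=f'u$, then $f=f'$ on $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points moved by a function can be split into three sets, each disjoint from its own image \cite{kat67}. Doing this in each factor gives (1). By (F2), the countably many internal sets defined by the equations in (2) cover $M$. By saturation finitely many of them do, so one belongs to $u$. For (3) we may suppose $f'=hf$ on $u$. Then $h$ fixes $fu$, so $h=\id$ on $fu$ by (1).
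\end{proof}

Call a map $g\colon Z\to M$ \emph{coherent} if $Z\sub\A_+$ is closed under $\cF$ and
\[
g(fu)=f(gu),\qquad gu\in a\ \text{ iff }\ a\in u,
\]
for all $u\in Z$, $f\in\cF$ and $a\in\cP$. A point $x\in M$ \emph{fits} an ultrafilter $v$ if $x$ lies in exactly those members of $\cP$ that belong to $v$, and $fx=g(fv)$ for all $f\in\cF$ with $fv\in Z$. In that case the rule $fv\mapsto fx$ extends $g$ to a coherent map on $Z\cup\cl(v)$. It is well defined by Lemma \ref{honest}(3) and (F3).

\begin{lemma}\label{fit}
If $g\colon Z\to M$ is coherent, every $v\in\A_+$ is fitted by some point.
\end{lemma}

\begin{proof}
By saturation it suffices to find $x\in a$ with $f_ix=g(f_iv)$ for $i\le n$, given $a\in\cP\cap v$ and $f_1,\dots,f_n\in\cF$ with all $f_iv\in Z$. This is trivial if $n=0$. Otherwise Lemma \ref{honest}(2) gives one of these functions, $f$ say, and $h_i\in\cF$ with $f_i=h_if$ on $v$ for all $i$. Shrink $a$ within $\cP\cap v$ so that these equations hold throughout $a$. Since $f[a]\in\cP\cap fv$, we have $g(fv)=fx$ for some $x\in a$. Then $f_ix=h_ig(fv)=g(f_iv)$.
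\end{proof}

The next lemma goes the other way: it starts from a point and finds an ultrafilter that the point fits.

\begin{lemma}\label{witness}
Let $g\colon Z\to M$ be coherent, let $u\in Z$, and suppose that $\{z\in Z:u\in\cl(z)\}$ is countable. If $k\in\cF$ and $ky=gu$, then there is an internal function $s$ such that $ks=\id$ on $u$ and $y$ fits $su$.
\end{lemma}

\begin{proof}
Put $x=gu$, and call $t\in\cF$ \emph{free} if $ty\notin\cl(x)$. For each free $t$, (F2) provides $k_t\in\cF$ with $k_tty=x$. Consider the pairs $(t,z)$ such that $t$ is free, $z\in Z$, $k_tz=u$, and $z$ is the image of $u$ under some internal function. There are countably many of them. List them as $(t_j,z_j)$, and choose internal functions $s_j$ with $z_j=s_ju$. Also list the members of $\cP$ containing $y$ as $a_1,a_2,\dots$, and put
\[
Q_n=\{(x',y'):ky'=x',\ y'\in a_1\cap\dots\cap a_n,\ \ t_jy'\ne s_jx'\text{ for all listed }j\le n\}.
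\]

We claim that the domain of $Q_n$ belongs to $u$. Let $a=a_1\cap\dots\cap a_n$. If there are no listed pairs, the domain is $k[a]$, which is in $\cP$ and contains $x$, so is in $u$. Otherwise (F2) gives a function $t$ among the $t_j$ with $j\le n$, and $h_j\in\cF$, such that $ty=h_jt_jy$ for all these $j$. Shrink $a$ within $\cP$, keeping $y\in a$, so that $t=h_jt_j$ and $k=k_tt$ throughout $a$. The set $t[a]\cap k_t^{-1}x$ contains $ty\notin\cl(x)$, so it is infinite by (F4). Hence
\[
b=\{x':|t[a]\cap k_t^{-1}x'|>n\}
\]
is a member of $\cP$ containing $x$, and so $b\in u$. For $x'\in b$ there are $n+1$ points in $a\cap k^{-1}x'$ on which $t$ is injective, and hence on which each $t_j$ is injective. Each inequality $t_jy'\ne s_jx'$ excludes at most one of them. So $x'$ is in the domain of $Q_n$, proving the claim.

The $Q_n$ are internal and decreasing. By saturation there is an internal $s$ such that, for every $n$, we have $(x',sx')\in Q_n$ for all $x'$ in the domain of $Q_n$. Put $v=su$. Then $ks=\id$ on $u$, so $kv=u$. Also $v$ contains every $a_n$, so $y$ and $v$ agree on $\cP$.

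If $t$ is not free, then $ty=hky$ for some $h\in\cF$. So $t=hk$ on $v$, giving $tv=hu\in Z$ and $g(tv)=hx=ty$. It now suffices to show that $tv\notin Z$ when $t$ is free. Suppose that $z=tv\in Z$. Since $k_tt=k$ on $v$, we have $k_tz=u$, so $(t,z)$ is some $(t_j,z_j)$. On $u$ we then have
\[
ts\ne s_j,\qquad k_tts=\id,\qquad k_ts_j=\id,
\]
the last by Lemma \ref{honest}(1). If all three conditions hold throughout $b\in u$, then $ts[b]$ and $s_j[b]$ are disjoint. But both belong to $z$, a contradiction.
\end{proof}

We can now prove the result on which Sections 4 and 5 depend.

\begin{theorem}\label{transfer}
Let $N$ be any frame, $\theta\colon\A\to N^+$ a homomorphism, and $\B$ a countable subalgebra of $M^+$. Then there is a homomorphism $\eta\colon\B\to N^+$ such that $\theta(\{m\})\sub\eta(b)$ whenever $m\in b\in\B$. In particular, $\B$ embeds into the canonical extension of $\A$.
\end{theorem}

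\begin{proof}
Let $g\colon Z\to M$ be coherent. A \emph{demand} of $u\in Z$ consists of a relation $R$ and $b_1,\dots,b_n\in\B$ with $gu\in\di_R(b_1,\dots,b_n)$. It is \emph{met} if there are internal functions $s_1,\dots,s_n$ such that
\begin{equation}\label{met}
R(x,s_1x,\dots,s_nx)\text{ holds on }u,\quad\text{and}\quad s_iu\in Z\text{ and }g(s_iu)\in b_i\text{ for all }i.
\end{equation}
We first find a coherent map on all of $\A_+$ that meets every demand.

The map sending each principal ultrafilter to its point is coherent, and its demands are met by constant functions. By Zorn's lemma it has a maximal coherent extension $g\colon Z\to M$ whose demands are all met. Suppose $Z\ne\A_+$. By Lemma \ref{fit} we can add a countable set of new points to the domain. Let $u$ be a new point with demand $(R,b_1,\dots,b_n)$. By (F1) there are $y\in M$ and $k_i\in\cF$ with
\[
R(k_0y,\dots,k_ny),\qquad k_0y=gu,\qquad k_iy\in b_i\ \text{ for }i\ge1.
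\]
No point of the original $Z$ has $u$ in its closure, so Lemma \ref{witness} applies with $k=k_0$. It lets us extend the map by $su\mapsto y$, again adding countably many points. By (F3), $R(k_0y',\dots,k_ny')$ holds on $su$, so the functions $s_i=k_is$ meet the demand. Each point has countably many demands, so in $\omega$ such steps we can meet all demands of all the points added along the way. This contradicts maximality. Hence $Z=\A_+$.

Next we show that $g$ preserves relations. Suppose $R(u_0,\dots,u_n)$ holds in $\A_+$. Then $R$ meets $a_0\times\dots\times a_n$ whenever all $a_i\in u_i$. There are only finitely many tuples $(k_0,\dots,k_n)$ in (F1), so for one of them the sets
\[
\{y:R(k_0y,\dots,k_ny)\}\cap k_0^{-1}a_0\cap\dots\cap k_n^{-1}a_n\qquad(a_i\in u_i)
\]
are all non-empty. They lie in an ultrafilter $v$, which has $k_iv=u_i$. By coherence $R(k_0gv,\dots,k_ngv)$ holds, that is, $R(gu_0,\dots,gu_n)$.

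Define $\eta(b)=\{y\in N:g(u_y)\in b\}$. This is a Boolean homomorphism with $\theta(\{m\})\sub\eta(b)$ for $m\in b$. Since $y\mapsto g(u_y)$ preserves relations,
\[
\di_R(\eta b_1,\dots,\eta b_n)\sub\eta\,\di_R(b_1,\dots,b_n).
\]
For the reverse inclusion, let $y$ belong to the right side, put $u=u_y$, and take $s_1,\dots,s_n$ as in \eqref{met}. It suffices to find $y_1,\dots,y_n\in N$ with $R(y,y_1,\dots,y_n)$ and $u_{y_i}=s_iu$.

Colour each factor of $M$ with $c(2)$ colours so that each $x$ differs in colour from the other members of $W_2(x)$. This can be done greedily on finite sets, and hence by compactness. We obtain an internal proper colouring of the Gaifman graph of $M$. No path on four vertices uses only two colours, because its least vertex lies in $W_2$ of the vertex two steps along the path.

Choose $a\in u$ such that $R(x,s_1x,\dots,s_nx)$ holds for all $x\in a$, the sets $a$ and $s_i[a]$ are each monochromatic, and each $s_i$ fixes either all or none of the points of $a$. Then
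\begin{equation}\label{isolated}
\text{if $x,x'\in a$ and $s_ix'$ is equal or adjacent to $x$, then $s_ix'=s_ix$.}
\end{equation}
If $s_i$ fixes $a$ pointwise, this holds because the colouring is proper. If not, then $a$ and $s_i[a]$ have different colours, and a failure of \eqref{isolated} would give a two-coloured path $s_ix,\,x,\,s_ix',\,x'$.

Now $a\sub\di_R(s_1[a],\dots,s_n[a])$, so there are $y_i\in\theta(s_i[a])$ with $R(y,y_1,\dots,y_n)$. Let $a'\in u$ with $a'\sub a$. By \eqref{isolated}, no tuple of $R$ that begins in $a'$ has its $i$th entry in $s_i[a]-s_i[a']$. Since $R(u,u_{y_1},\dots,u_{y_n})$, it follows that $s_i[a']\in u_{y_i}$. These sets generate $s_iu$, so $u_{y_i}=s_iu$ as required.

Finally, $\eta$ is injective if $\theta$ is, and so the last assertion is the case $N=\A_+$, $\theta(a)=\wh a$.
\end{proof}

\section{The converse of Fine's theorem on sparse frames}

To show that the sparsity hypothesis is exact, we need a fact about graphs. Dvo\v r\'ak \cite{dvor08} showed that large degree forces a short subdivision of a graph of large chromatic number. We also need to exclude short odd cycles, and do so by a random construction in the style of Ne\v set\v ril and R\"odl \cite{nr89}.

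\begin{lemma}\label{graphs}
For each $n\ge2$, every finite graph of sufficiently large average degree contains a graph $H$ with each edge replaced by a path of length $2$, where $H$ has chromatic number greater than $n$ and no odd cycle of length at most $n$.
\end{lemma}

\begin{proof}
By \cite{erdos59} there is a finite graph $H_0$ with these last two properties. Let it have $q$ vertices and $m$ edges. Put $\varepsilon=1/(2m\ln n)$, and choose $d$ with $q(1-\varepsilon/q)^d\le1/4$. A graph of average degree at least $4d$ has a bipartite subgraph of minimum degree at least $d$, with sides $S$ and $T$ where $|S|\ge|T|$.

Keep each vertex of $T$ independently with probability $\varepsilon$, and label each kept vertex by a uniformly random vertex of $H_0$. Call $s\in S$ \emph{good} if it has kept neighbours with every label. Let $\gamma$ be the number of good vertices and $\kappa$ the number of kept ones. The expectation of $\gamma-\kappa/(2\varepsilon)$ is at least $\frac34|S|-\frac12|T|>0$. Fix an outcome with $\gamma>\kappa m\ln n$, and for each good $s$ fix one kept neighbour with each label.

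Now let each good $s$ independently choose a uniformly random edge of $H_0$, and join the two corresponding neighbours of $s$. This defines a graph $H$ on the kept vertices, whose edges are realised by paths through distinct good vertices. The labels map $H$ homomorphically to $H_0$, so $H$ has no odd cycle of length at most $n$. For a given $n$-colouring of the kept vertices, each good $s$ chooses a monochromatic pair with probability at least $1/m$, since $H_0$ is not $n$-colourable. So $H$ is $n$-colourable with probability at most $n^\kappa(1-1/m)^\gamma<1$.
\end{proof}

Our main theorem can now be proved. The logic used in its last part is adapted from \cite{ghv04}.

\begin{theorem}\label{main}
For a monotone class $\G$ of finite graphs, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\G$ has locally bounded expansion.
\item For every strongly complete logic $L$, in any finite modal signature, the $\G$-frames validating $L$ form an elementary class.
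\item For every canonical logic $L$ with three unary modalities, the $\G$-frames validating $L$ form an elementary class.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $L$ be strongly complete. It suffices to show that an ultraproduct $M=\prod_UF_i$ of $\G$-frames validating $L$ also validates $L$. Suppose that some $\ph\in L$, of modal depth $d$, is false at a point $w=(w_i)/U$ under a valuation $V$. Take $N$, $\theta$ and $y_0$ from Lemma \ref{strong}.

Let $D_i$ be the subframe of $F_i$ on the points at Gaifman distance at most $d$ from $w_i$, and put $D=\prod_UD_i$. Each finite Gaifman subgraph of $D_i$ is a subgraph of a member of $\G$ of radius at most $d$. So the results of Section \ref{sparse} apply to $D$. Let $N'$ be the subframe of $N$ on $\theta(D)$. Then $\theta$ restricts to a homomorphism from the algebra of internal subsets of $D$ to $(N')^+$.

The formula $\ph$ is false at $w$ in $D$ under the valuation $V(p)\cap D$. Apply Theorem \ref{transfer} to the subalgebra of $D^+$ generated by the values of the variables of $\ph$. It yields a valuation on $N'$ that falsifies $\ph$ at $y_0$. All points reachable from $w$ in at most $d$ steps lie in $D$. Since $\theta$ is a homomorphism, all points reachable from $y_0$ in at most $d$ steps lie in $N'$. So $\ph$ is falsified in the $L$-frame $N$, a contradiction. This proves (2), and (2) implies (3).

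Now suppose (1) fails. Then there are $r,\ell\ge1$ such that members of $\G$ of radius at most $r$ contain $\ell$-subdivisions of graphs of arbitrarily large average degree. By Lemma \ref{graphs}, for each $n\ge2$ there is $G_n\in\G$ of radius at most $r$ that contains a subdivision of a graph $H_n$, by paths of length between $2$ and $2\ell$, where $H_n$ has chromatic number greater than $n$ and no odd cycle of length at most $n$.

Direct each of these paths, and define a $\G$-frame $F_n$ on the vertices of $G_n$ as follows. The relation $R_0$ holds between equal or adjacent vertices, $R_2$ consists of the last steps of the paths, and $R_1$ consists of their other steps. Put
\[
\exists p=\di_0^{2r}p,\qquad \di p=\bigvee_{j<2\ell}\di_1^j\di_2p,
\]
and let $E$ be the relation of $\di$. In $F_n$ the relation of $\exists$ is universal, and $E$ is an orientation of $H_n$ with some pendant and isolated vertices added.

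Let $\nu_n$ be the largest size of any $F_m$ with $m<n$, taking $\nu_2=0$. Let $L$ be the least logic that has $\exists$ as a master modality and contains, for each $n\ge2$, the formula
\[
\alpha_n:\qquad \bigwedge_{i\le\nu_n}\exists\Big(p_i\land\bigwedge_{j<i}\neg p_j\Big)\land\forall\bigvee_{k<n}q_k\ \to\ \bigvee_{k<n}\exists(q_k\land\di q_k).
\]
When $\exists$ is universal, $\alpha_n$ says that if there are more than $\nu_n$ points, then $E$ is not $n$-colourable. So every $F_m$ validates $L$. In a non-principal ultraproduct of the $F_m$, the graph of $E$ has no loops or odd cycles. It is therefore $2$-colourable, and $\alpha_2$ fails.

It remains to show that $L$ is canonical. Let $\A$ be a simple algebra validating $L$. If $\A$ is finite, it is its own canonical extension. If it is infinite, it has arbitrarily many disjoint non-zero elements. The $\alpha_n$ then imply that $1$ is not a finite join of elements $a$ satisfying $a\land\di a=0$. So some ultrafilter $v$ contains no such element. For $b\in v$, the element $b\land\neg\di b$ is of this kind, and hence $\di b\in v$. Thus $vEv$ in $\A_+$, and this loop makes every $\alpha_n$ valid. So (3) fails.
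\end{proof}

By Theorem \ref{finite}, the logic just constructed is not elementarily determined. In the positive case we have the following.

\begin{corollary}
Let $\G$ be monotone with locally bounded expansion.
\begin{enumerate}[\rm(1)]
\item A logic determined by a class of $\G$-frames is strongly complete iff it is canonical, iff it is elementarily determined.
\item If a formula $\ph$ axiomatises a strongly complete logic, then there is a first-order sentence that holds in a $\G$-frame iff $\ph$ is valid in that frame.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), such a logic is determined by the class of all its $\G$-frames. For (2), let $T$ axiomatise the $\G$-frames validating $\ph$. Then $T$ entails the universal closure of the standard translation of $\ph$. By compactness so does a finite subset of $T$, and its conjunction is the required sentence.
\end{proof}

\begin{example}\textbf{The McKinsey axiom.}
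For odd $n\ge3$, let $F_n$ have a root $w$ and points $y_j,z_j$ indexed by the integers modulo $n$. The root sees each $y_j$, the point $y_j$ sees $z_j$ and $z_{j+1}$, and $z_j$ sees only itself. The Gaifman graph is planar. The axiom $\Box\di p\to\di\Box p$ can fail only at $w$, and it fails there precisely when $p$ properly $2$-colours the cycle of the $z_j$. So it is valid in every $F_n$, and invalid in a non-principal ultraproduct of them.

By Theorem \ref{main}, no logic that contains the axiom and is valid in all the $F_n$ is strongly complete. For the least such logic, non-canonicity is the theorem of \cite{gold91}, and failure of strong completeness is that of \cite{wang92}. Parity arguments on finite frames are used in \cite{taka26} to refute elementary determination. On sparse frames, as here, they refute strong completeness as well.\qed
\end{example}

\section{Stable set lattices}

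A polarity $(X,Y,R)$ has $R\sub X\times Y$, and we take $X$ and $Y$ to be disjoint. For $a\sub X$ and $b\sub Y$, let $\rho a$ be the set of points related to all of $a$, and $\lam b$ the set of points related to all of $b$. The sets of the form $\lam b$ or $\rho a$ are \emph{stable}, and the stable subsets of $X$ form a complete lattice.

Consider structures $P$ consisting of a polarity and finitely many relations $T\sub X^n\times Y$ whose sections are all stable. A \emph{section} is obtained by fixing all coordinates but one. For each $T$, put
\[
\tau(a_1,\dots,a_n)=\{y: T(x_1,\dots,x_n,y)\text{ for all }x_1\in a_1,\dots,x_n\in a_n\}.
\]
This set is stable, and is unchanged if any $a_i$ is replaced by $\lam\rho a_i$. So $f=\lam\tau$ is a first-order definable complete normal operator on stable sets. The fusion and diamond operators of \cite{gold20} have this form. Let $P^+$ be the stable set lattice with these operators.

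Let $P^\flat$ be the frame on $X\cup Y$ whose relations are the sets $X$ and $Y$, the complement of $R$ in $X\times Y$, its converse, and the complement of each $T$ with the $Y$-coordinate written first. Each of $\rho$, $\lam$ and $\tau$ is a diamond of $P^\flat$ followed by complementation in $X$ or $Y$. So all operations of $P^+$ are given by terms of $(P^\flat)^+$.

We use the canonical extensions of \cite{gh01}. The canonical extension of a lattice is its unique dense and compact completion. A normal operator $f$ extends to a complete normal operator $f\lo$, whose value at a tuple of closed elements is the meet of the values of $f$ at the tuples of lattice elements above it.

\begin{theorem}
Let $\V$ be a variety of lattices with operators that is closed under canonical extensions, and let $\G$ be monotone with bounded expansion. Then the class of all $P$ such that $P^\flat$ is a $\G$-frame and $P^+\in\V$ is closed under ultraproducts.
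\end{theorem}

\begin{proof}
Let $P$ be an ultraproduct of members of the class, and let $\A$ be the algebra of internal subsets of $P^\flat$. The internal stable subsets of $X$ form an algebra $\LL\in\V$. Evaluated on $\A_+$, the terms for $\rho$ and $\lam$ give the maps of a polarity $Q$ between $\wh X$ and $\wh Y$. We equip $Q^+$ with the operations $\lam\tau$, and show that $a\mapsto\wh a$ makes it the canonical extension of $\LL$.

By compactness, diamonds on $\A_+$ commute with directed intersections of clopen sets. So $\rho$, $\lam$ and $\tau$ turn such intersections into unions. They also turn unions into intersections. For $u\in\wh X$ and $v\in\wh Y$ we get
\[
\lam\rho\{u\}=\bigcap_{X\supseteq a\in u}\wh{\lam\rho a},\qquad\quad \lam\{v\}=\bigcup_{Y\supseteq b\in v}\wh{\lam b}.
\]
Thus $k_u=\lam\rho\{u\}$ is a meet of elements from $\LL$, and $\lam\{v\}$ is a join of such elements. Every stable set is a join of sets $k_u$ and a meet of sets $\lam\{v\}$, so the completion is dense. The same rules show that a directed union of elements from $\LL$ is stable. So compactness of the completion follows from that of $\A_+$.

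For $f=\lam\tau$, the element $f\lo(k_{u_1},\dots,k_{u_n})$ is the intersection of the clopen sets given by $\lam\tau(a_1,\dots,a_n)$ with $X\supseteq a_i\in u_i$. Since each $\tau(a_1,\dots,a_n)$ is stable, applying $\rho$ gives
\[
\rho f\lo(k_{u_1},\dots,k_{u_n})=\tau(\{u_1\},\dots,\{u_n\}).
\]
As $f\lo$ preserves joins in each coordinate, it follows that $\rho f\lo=\tau$ on all stable sets. Hence $f\lo=\lam\tau$.

So $Q^+\in\V$. By Theorem \ref{transfer}, each countable subalgebra of $(P^\flat)^+$ embeds into $(\A_+)^+$. Such embeddings preserve the terms above, so each countable subalgebra of $P^+$ embeds into $Q^+$. Therefore $P^+\in\V$.
\end{proof}

This is a converse to the main theorem of \cite{gold20} for these structures. A variety generated by algebras $P^+$, with each $P^\flat$ a $\G$-frame, is closed under canonical extensions \emph{if and only if} it is generated by the algebras of an ultraproduct-closed class of such structures.

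\section{Logics of finite width}

We now turn to a single transitive relation $R$, and write $x\le z$ when $x=z$ or $xRz$. A \emph{chain} is a set on which this preorder is total. A logic extending K4 has \emph{finite width} if, for some $n$, it contains Fine's axiom saying that the successors of a point never include $n+1$ pairwise incomparable points \cite{fine74}.

\begin{theorem}\label{width}
If a logic of finite width is strongly complete, then its frames form an elementary class. Hence a logic of finite width is strongly complete iff it is canonical, iff it is elementarily determined.
\end{theorem}

\begin{proof}
Let $L$ be strongly complete and of finite width. Suppose that $\ph\in L$ is false at a point $w$ of an ultraproduct $M$ of $L$-frames, under some valuation. Passing to point-generated subframes of the factors, we may assume by Dilworth's theorem that $M$ is partitioned into finitely many internal chains. The word ``chain'' will refer to these. Take $N$, $\theta$ and $y_0$ from Lemma \ref{strong}. We will falsify $\ph$ in $N$.

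The \emph{type} of a point of $M$ is the set of subformulas of $\ph$ true at it. For a chain $C$ and a subformula $\psi$, put
\[
K(C,\psi)=\{z\in C: z\le m\text{ for some }m\in C\text{ at which $\psi$ is true}\}.
\]
Call this set \emph{critical} if it is internal and non-empty and has no greatest element. A non-empty total preorder without a greatest element can be split into any finite number of cofinal subsets: distribute the terms of a well-ordered cofinal sequence cyclically. Doing this in the factors, we partition each critical set $K$ into internal cofinal subsets $K_t$, one for each type $t$ that occurs cofinally in $K$.

An ultrafilter $u\in\A_+$ \emph{ends} $K$ if it contains $\{z'\in K:z\le z'\}$ for every $z\in K$. Two critical sets are either disjoint or nested initial segments of one chain, so $u$ ends at most one of them. A principal ultrafilter ends none.

Assign a type $t(u)$ to each $u$ as follows. If $u$ ends a critical set $K$, let $t(u)$ be the $t$ with $K_t\in u$. Otherwise consider the types that occur in every member of $u$. They all occur in one chain, so their sets of formulas of the form $\di\psi$ are linearly ordered by inclusion. Let $t(u)$ be one for which this set is least. For each subformula $\di\psi$,
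\begin{equation}\label{interior}
\di\psi\in t(u)\quad\text{iff}\quad\di\psi\text{ is true throughout some member of }u.
\end{equation}
In the first case this holds because $\di\psi$ is either true throughout $K$ or false on a final segment of $K$. In the second it holds because some member of $u$ realises only the types considered.

Make a variable true at $y\in N$ iff it belongs to $t(u_y)$. We claim that a subformula is true at $y$ iff it belongs to $t(u_y)$. Since $t(u_{y_0})$ is the type of $w$, this will finish the proof. The Boolean steps of the induction are clear. So let $\di\psi$ be a subformula, and put $u=u_y$.

Suppose $yRy'$ and $\psi\in t(v)$, where $v=u_{y'}$. If $\di\psi\in t(v)$, then $\di\psi$ is true throughout some $b\in v$. By transitivity it is true throughout $\di b\in u$. If $\di\psi\notin t(v)$, then $t(v)$ occurs at most once in each chain. So $v$ ends no critical set, $t(v)$ occurs in every member of $v$, and $v$ is principal at a point $m$ satisfying $\psi$. Then $\di\psi$ is true throughout $\di\{m\}\in u$. In both cases $\di\psi\in t(u)$ by \eqref{interior}.

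Conversely, let $\di\psi$ be true throughout $a\in u$, where we may take $a$ to lie in a chain. We need a successor $y'$ of $y$ with $\psi\in t(u_{y'})$. If $\di\{m\}\in u$ for some $m$ satisfying $\psi$, then $y$ has a successor in $\theta(\{m\})$, and we are done. Assume there is no such $m$.

For each chain $C$, the points of $a$ that see a $\psi$-point of $C$ form an initial segment of $a$. These finitely many segments cover $a$, so one of them is all of $a$. Fix that $C$, and put $K=K(C,\psi)$. If $z\in K$, then $\di\{z\}\sub\di\{m\}$ for some $\psi$-point $m$. Hence
\begin{equation}\label{notsee}
\di\{z\}\notin u\quad\text{for all }z\in K,
\end{equation}
and in particular $a\not\sub\di\{z\}$. On the other hand, if $z\in C$ and some $x\in a$ does not see $z$, then a $\psi$-point of $C$ seen by $x$ lies strictly above $z$. It follows that $K=\{z\in C:a\not\sub\di\{z\}\}$, and that $K$ has no greatest element. So $K$ is critical.

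Some type $t$ containing $\psi$ occurs cofinally in $K$. Each point of $a$ sees a point of $K$, and hence one of $K_t$. So $y$ has a successor $y'\in\theta(K_t)$. If $u_{y'}$ did not end $K$, it would contain $\di\{z\}$ for some $z\in K$. Then $\di\{z\}\in u$ by transitivity, contrary to \eqref{notsee}. Therefore $u_{y'}$ ends $K$, and $\psi\in t=t(u_{y'})$.
\end{proof}

\section{Logics of finite achronal width}

A logic with unary modalities has \emph{achronal width one} in the sense of \cite{gh24} if it contains
\[
\Box(\blacksquare p\to\blacksquare q)\lor\Box(\blacksquare q\to\blacksquare p)
\]
for all of its boxes $\Box$ and $\blacksquare$. This formula is valid when any two $\Box$-successors of a point have $\blacksquare$-successor sets that are comparable under inclusion. It is the strongest of the axioms defining finite achronal width. We show that even this does not suffice for the converse of Fine's theorem.

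Take three diamonds $\dn$, $\up$ and $\mu$, with relations $\le$, $\ge$ and $S$. Thus $\dn a$ is the set of points below a member of $a$, and $\up a$ is the set of points above one. Let $\exists p=\up p\lor\dn p$. Let $L_0$ be axiomatised by the Sahlqvist formulas saying that $\le$ is a preorder with converse $\ge$, that $\exists$ is a master modality, and that each set $S(x)=\{y:xSy\}$ is downward closed. On each $\exists$-class of an $L_0$-frame the preorder is total, and the successor sets for each relation are linearly ordered by inclusion. So $L_0$ has achronal width one. We write $x<y$ for $y\not\le x$ within a class.

Abbreviate $\up p$ to $P$ and $\up q$ to $Q$. Let $L$ be the extension of $L_0$ by
\begin{align*}
&\text{(N1)}\quad P\land\neg Q\to\mu\neg\dn(\neg P\land\mu Q),\\
&\text{(N2)}\quad P\land\neg Q\to\neg\mu(Q\land\neg\mu P),\\
&\text{(N3)}\quad \neg\big[\exists P\land\exists\neg P\land\forall\big(\neg P\to\dn(\neg P\land\mu P)\big)\land\forall\big(P\to\up(P\land\neg\mu P)\big)\big].
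\end{align*}
In a totally preordered $L_0$-frame, call an upward closed set $J$ \emph{tight} if $J$ and its complement $J'$ are non-empty, $J'\cap\mu J$ is cofinal in $J'$, and $J-\mu J$ is coinitial in $J$. Then (N3) says that no set is tight.

\begin{lemma}\label{nest}
Suppose that a totally preordered $L_0$-frame has a greatest element in each $S(y)$ and satisfies the following conditions.
\begin{enumerate}[\rm(C1)]
\item If $x<y<x'$ and $xSx'$, then $ySz$ for some $z>x$.
\item If $y<x$ and $ySx$, then $xSy$.
\end{enumerate}
Then it validates \textup{(N1)} and \textup{(N2)}.
\end{lemma}

\begin{proof}
Let $y$ satisfy $P\land\neg Q$. If $x$ satisfies $\neg P\land\mu Q$, then $x<y<x'$ for some $x'\in S(x)$. By (C1), the greatest element of $S(y)$ lies strictly above every such $x$, which gives (N1). If $ySx$ and $x$ satisfies $Q$, then $y<x$. By (C2), $x$ satisfies $\mu P$, which gives (N2).
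\end{proof}

\begin{lemma}
$L$ is canonical.
\end{lemma}

\begin{proof}
Let $\A$ be a simple algebra validating $L$. Then $\A_+$ is a totally preordered $L_0$-frame, and the successor sets of its three relations are closed. By compactness every non-empty closed set has a greatest element. Taking $p=\top$ and $q=\bot$ in (N1) shows that $S(y)$ is non-empty, so it has a greatest element. If $x<y$, then some upward closed clopen set contains $y$ and omits $x$.

For (C1), choose upward closed clopen sets $a$ and $b$ with $x\notin a$, $y\in a-b$ and $x'\in b$. By (N1) in $\A$, some $z\in S(y)$ lies outside $\dn(\neg a\cap\mu b)$, and so $z>x$. For (C2), suppose that $xSy$ fails. Then $x\notin\mu a$ for some clopen $a$ containing $y$, and we may replace $a$ by $\up a$. Choose an upward closed clopen set $b$ that contains $x$ and omits $y$. These values contradict (N2) in $\A$ at $y$. So (N1) and (N2) are valid in $\A_+$ by Lemma \ref{nest}.

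Suppose $J\sub\A_+$ is tight, with complement $J'$. Let $z$ be greatest in the closure of $J'$. If $z\in J'$, it is greatest in $J'$. If $z\in J$, it is least in $J$, because $J'$ is included in the closed set $\dn\{y\}$ for every $y\in J$. So $J'$ has a greatest element or $J$ has a least element. If both hold, then $J$ is clopen, contrary to (N3) in $\A$.

Suppose $J'$ has a greatest element and $J$ has no least one. By tightness there is a greatest element $x$ of $J'$ with $xSx'$ for some $x'\in J$, and there is $y\in J-\mu J$ with $y<x'$. By (C1) we have $ySz$ for some $z>x$. Then $z\in J$, contradicting $y\notin\mu J$.

Suppose instead that $J$ has a least element and $J'$ has no greatest one. By tightness there is a least element $x$ of $J$ with $S(x)\sub J'$, and there is $y\in J'\cap\mu J$ strictly above the greatest element of $S(x)$. Then $y<x$ and $ySx$. So (C2) gives $xSy$, again a contradiction. Thus (N3) is valid in $\A_+$.
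\end{proof}

\begin{theorem}\label{achronal}
$L$ is a finitely axiomatised canonical logic of achronal width one that is not elementarily determined.
\end{theorem}

\begin{proof}
Only the last assertion remains. Define bracketed words by $w_0=\bullet$ and $w_{n+1}=(\,w_n\,w_n\,)$. Let $F_n$ be the set of positions of $w_n$ in their natural order. Let $m$ exchange matching brackets and fix each $\bullet$, and put $xSy$ iff $y\le m(x)$. Since brackets are nested,
\[
x<y<m(x)\quad\text{implies}\quad x<m(y)<m(x).
\]
This gives (C1) and (C2). Suppose $J$ were tight in $F_n$, with $x$ the last point outside $J$ and $x+1$ the first point in $J$. Then $m(x)\ge x+1$ and $m(x+1)\le x$. By nesting $m(x)=x+1$, but no two matching brackets are adjacent. So each $F_n$ is a finite $L$-frame.

Let $M$ be a non-principal ultraproduct of the $F_n$. For each finite binary string $\sigma$ it has a matching pair $l_\sigma<r_\sigma$, such that the intervals $I_\sigma=[l_\sigma,r_\sigma]$ have $I_{\sigma0}$ and $I_{\sigma1}$ disjoint and strictly inside $I_\sigma$. Let $N$ be a countable elementary substructure of $M$ containing all these endpoints. Distinct infinite binary sequences give nested sequences of intervals with disjoint intersections. So for some such sequence $\beta$, no point of $N$ lies in $I_\sigma$ for all initial segments $\sigma$ of $\beta$.

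Let $J$ consist of the points of $N$ that are at or above $r_\sigma$ for some initial segment $\sigma$ of $\beta$. Every other point of $N$ is below $l_\sigma$ for one of these $\sigma$. Each such $l_\sigma$ is in $\mu J-J$, and each such $r_\sigma$ is in $J-\mu J$. So $J$ is tight, and (N3) fails in $N$.

It therefore fails in every ultrapower of $N$. By the Keisler--Shelah theorem, one of these is isomorphic to an ultrapower of $M$, which is an ultraproduct of finite $L$-frames. By Theorem \ref{finite}, $L$ is not elementarily determined.
\end{proof}

The two counterexamples in this paper work in different ways. In Theorem \ref{main}, an ultraproduct has a colouring that is ruled out in the ultrafilter frame by a loop. In Theorem \ref{achronal}, an ultraproduct has a gap that is ruled out in the ultrafilter frame by compactness. For monotone classes, Theorem \ref{main} shows that whenever the converse of Fine's theorem fails, it already fails in the first way. We do not have a corresponding classification for dense classes of frames, such as those closed only under induced subframes. Theorems \ref{width} and \ref{achronal} suggest that it would have to take both phenomena into account.

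\begin{thebibliography}{99}
\small

\bibitem{brv} P. Blackburn, M. de Rijke and Y. Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{ck} C. C. Chang and H. J. Keisler. \emph{Model Theory}. North-Holland, third edition, 1990.

\bibitem{dvor08} Z. Dvo\v r\'ak. On forbidden subdivision characterizations of graph classes. \emph{European J. Combin.}, 29:1321--1332, 2008.

\bibitem{dkt13} Z. Dvo\v r\'ak, D. Kr\'al' and R. Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM}, 60(5), 2013.

\bibitem{erdos59} P. Erd\H os. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{fine74} K. Fine. Logics containing K4. Part I. \emph{J. Symbolic Logic}, 39:31--42, 1974.

\bibitem{fine75} K. Fine. Some connections between elementary and modal logic. In \emph{Proceedings of the Third Scandinavian Logic Symposium}, pages 15--31. North-Holland, 1975.

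\bibitem{fine85} K. Fine. Logics containing K4. Part II. \emph{J. Symbolic Logic}, 50:619--651, 1985.

\bibitem{gh01} M. Gehrke and J. Harding. Bounded lattice expansions. \emph{J. Algebra}, 238:345--371, 2001.

\bibitem{ghv06} M. Gehrke, J. Harding and Y. Venema. MacNeille completions and canonical extensions. \emph{Trans. Amer. Math. Soc.}, 358:573--590, 2006.

\bibitem{gold89} R. Goldblatt. Varieties of complex algebras. \emph{Ann. Pure Appl. Logic}, 44:173--242, 1989.

\bibitem{gold91} R. Goldblatt. The McKinsey axiom is not canonical. \emph{J. Symbolic Logic}, 56:554--562, 1991.

\bibitem{gold20} R. Goldblatt. Definable operators on stable set lattices. \emph{Studia Logica}, 108:1263--1280, 2020.

\bibitem{gh24} R. Goldblatt and I. Hodkinson. Canonicity in power and modal logics of finite achronal width. \emph{Rev. Symbolic Logic}, 17:705--735, 2024. arXiv:2207.12596.

\bibitem{ghv04} R. Goldblatt, I. Hodkinson and Y. Venema. Erd\H os graphs resolve Fine's canonicity problem. \emph{Bull. Symbolic Logic}, 10:186--208, 2004.

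\bibitem{hk21} J. van den Heuvel and H. A. Kierstead. Uniform orderings for generalized coloring numbers. \emph{European J. Combin.}, 91, 2021. arXiv:1907.12149.

\bibitem{kat67} M. Kat\v etov. A theorem on mappings. \emph{Comment. Math. Univ. Carolinae}, 8:431--433, 1967.

\bibitem{moln24} Z. Moln\'ar. Ultrafilter extensions of bounded graphs are elementary. arXiv:2405.17101, 2024.

\bibitem{sparsity} J. Ne\v set\v ril and P. Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{nr89} J. Ne\v set\v ril and V. R\"odl. Chromatically optimal rigid graphs. \emph{J. Combin. Theory Ser. B}, 46:133--141, 1989.

\bibitem{taka26} T. Takahashi. Elementary modal logics and circuit complexity. arXiv:2609.10872, 2026.

\bibitem{wang92} X. Wang. The McKinsey axiom is not compact. \emph{J. Symbolic Logic}, 57:1230--1238, 1992.

\bibitem{wolt96} F. Wolter. Properties of tense logics. \emph{Math. Logic Quart.}, 42:481--500, 1996.

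\bibitem{wolt97} F. Wolter. The structure of lattices of subframe logics. \emph{Ann. Pure Appl. Logic}, 86:47--100, 1997.

\bibitem{zakh96} M. Zakharyaschev. Canonical formulas for K4. Part II: Cofinal subframe logics. \emph{J. Symbolic Logic}, 61:421--449, 1996.

\bibitem{zhu09} X. Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.}, 309:5562--5568, 2009.

\end{thebibliography}

\end{document}
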